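\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\renewcommand\a{\mathfrak a}
\renewcommand\l{\mathfrak l}
\renewcommand\t{\mathfrak t}
\newcommand\z{\mathfrak z}
\newcommand\vv{\mathfrak v}
\newcommand\K{\mathbb K}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\E{\mathcal E}
\newcommand\U{\mathcal U}
\newcommand\wX{\widetilde X}
\newcommand\wO{\widetilde O}
\newcommand\hA{\widehat A}
\newcommand\lct{\operatorname{lct}}
\newcommand\hlct{\widehat{\operatorname{lct}}}
\newcommand\codim{\operatorname{codim}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\quo{/\!/}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Singularities of moment maps and the Grothendieck--Springer resolution}
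\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group act in a Hamiltonian way on an irreducible Poisson variety $X$, which may be singular and need not be affine. We attach to $X$ a generalized Grothendieck--Springer resolution and prove that the moment map of $X$ is no more singular than this model: for every closed subscheme of the Lie algebra, the (Mather) log canonical threshold of its preimage in $X$ is bounded below by the thresholds on the model. Losev's theorem on the fibers of the quotient of the moment map is a consequence, and it extends to the invariant moment map of every Hamiltonian variety. For equidefectinal complex varieties we also compare the volumes of the preimages of arbitrary Borel sets, with an optimal logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main objects of study}\label{ss:objects}
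We work over an algebraically closed field $\K$ of characteristic $0$. Let $G$ be a connected reductive group. We identify $\g$ with $\g^*$ using the trace form $(\cdot,\cdot)$ of a faithful representation.

Throughout, $X$ is an irreducible Hamiltonian $G$-variety in the sense of \cite{L1}. Thus $G$ acts on the Poisson variety $X$ by automorphisms, and we are given an equivariant linear map $\g\to\K[X]$, $\xi\mapsto H_\xi$, such that $\{H_\xi,\cdot\}$ is the velocity field $\xi_*$. We do not assume that $X$ is affine, normal or generically symplectic. Let $\mu:X\to\g$ be the moment map and $\psi:X\to\g\quo G$ the invariant moment map. Write $m_G(X)$ for the maximal dimension of an orbit in $X$, and put
$$n=\dim X,\qquad 2m=m_G(\overline{\mu(X)}),\qquad r=m_G(X)-2m,\qquad N=r+m.$$
The number $r$ is the \emph{lower defect} of $X$. One has $r\leqslant\dim\overline{\psi(X)}$, and $X$ is called \emph{equidefectinal} if equality holds. This is so when $X$ is generically symplectic or $m_G(X)=\dim G$, see \cite[Lemma 3.4.1]{L1}.

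Losev proved that for affine $X$ every fiber of $X\quo G\to\g\quo G$ has codimension at least $r$ \cite[Theorem 1.2.3]{L1}. He left open whether $\psi$ itself is equidimensional for equidefectinal $X$. This was shown by Knop for cotangent bundles and symplectic modules \cite{K1,K3}, and by Losev for smooth affine symplectic varieties \cite[Theorem 1.1]{L2}. For cotangent bundles, Aizenbud and Gourevitch bounded the dimensions of the preimages of nilpotent orbits in terms of complexity, see \cite[Theorem A(iv)]{AG}.

A finer invariant than the codimension of a subscheme is its log canonical threshold. It is a lower bound for the codimension, and on a smooth variety it controls the dimensions of all jet schemes \cite{M1}. Jets of the zero fiber of $\mu$ have been studied for linear actions satisfying largeness conditions, where one obtains rational singularities \cite{Bu,HSS}. We know of no earlier bound on the thresholds for arbitrary Hamiltonian actions. Our aim is to find the best such bound. It is given by the following variety.

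Let $L$ be the centralizer of the semisimple part $\mu(x)_s$ for general $x\in X$, and let $\l^{pr}=\{\xi\in\l\mid\z_\g(\xi_s)\subset\l\}$. Let $Y$ be a component of the preimage of $\l^{pr}$ in a sufficiently small $G$-stable open subset of $X$. For $y\in Y$ the element $\mu(y)_s$ lies in $\z(\l)$, and the nilpotent part $\mu(y)_n$ lies in a fixed nilpotent $L$-orbit $O$. Let $V\subset\z(\l)$ be the closure of the set of all $\mu(y)_s$. Let $\z_0$ be the Lie algebra of the kernel of the action $Z(L)^\circ:Y$, and let $\a$ be its orthogonal complement in $\z(\l)$. By Lemma \ref{l:angle} below, $\dim\a=r$ and $V=C+\a$ for an irreducible closed subvariety $C\subset\z_0$. The variety $X$ is equidefectinal exactly when $C$ is a point.

Let $\wX\subset X\times V$ be the closure of $\{(gy,\mu(y)_s)\mid g\in G,\ y\in Y\}$. This is a finite cover of $X$, obtained by adjoining the eigenvalues of $\mu$. It comes with the morphism $(\mu,\lambda):\wX\to\g\times V$, where $\lambda$ is the second projection.

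Fix a parabolic subgroup $P=LP_u$, and let $\wO$ be the normalization of $\overline O$. We call
$$M=G*_P\bigl(\p\times_\l(V\times\wO)\bigr)$$
the \emph{model} of $X$. It has a natural proper morphism $(\nu,\lambda):M\to\g\times V$. For $c\in C$ put $M_c=\lambda^{-1}(c+\a)\subset M$. This is a normal variety with canonical singularities, and its canonical sheaf has a natural generator $\Omega$, see Subsection \ref{ss:model}. If $m_G(X)=\dim G$, then $L$ is a maximal torus, $V=\t$, and $M$ is the Grothendieck--Springer resolution $\widetilde\g=G*_B\mathfrak b$.

\subsection{Statement of the results}
If a variety $Z$ maps to a variety containing a closed subscheme $S$, we write $\lct(Z,S)$ for the log canonical threshold of the scheme-theoretic preimage of $S$ in $Z$. For singular $Z$ we also use the Mather threshold $\hlct(Z,S)$, which is always defined and equals $\lct(Z,S)$ when $Z$ is smooth. The definitions are recalled in Subsection \ref{ss:orders}.

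\begin{theorem}\label{t:main}
Let $X$ be any irreducible Hamiltonian $G$-variety.
\begin{enumerate}
\item For every closed subscheme $S\subset\g\times V$,
$$\hlct(\wX,S)\geqslant\inf_{c\in C}\lct(M_c,S).$$
\item For every closed subscheme $S\subset\g$,
$$\hlct(X,S)\geqslant\inf_{c\in C}\lct(M_c,S).$$
If $X$ has symplectic singularities in the sense of \cite{Be}, this inequality also holds for the ordinary threshold $\lct(X,S)$.
\end{enumerate}
\end{theorem}

For example, $\lct(X,S)\geqslant\lct(\widetilde\g,S)$ for all $S\subset\g$ whenever $X$ is smooth and the action is generically locally free. Two explicit cases follow.

\begin{corollary}\label{c:explicit}
\begin{enumerate}
\item We have $\hlct(\wX,\g\times\{z\})\geqslant r$ for every $z\in V$.
\item We have $\hlct(X,\{0\})\geqslant N=\frac12(m_G(X)+r)$. If $X$ is smooth, then for all $k\geqslant0$ the $k$-th jet scheme of $\mu^{-1}(0)$ has dimension at most $(k+1)(n-N)$.
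\end{enumerate}
\end{corollary}

Replacing the threshold by the codimension in the first assertion gives the first part of the next theorem. The second part needs an additional argument.

\begin{theorem}\label{t:dim}
Let $X$ be any irreducible Hamiltonian $G$-variety.
\begin{enumerate}
\item Every fiber of $\psi$ has codimension at least $r$ in $X$.
\item For every $\xi\in\g$ we have $\codim_X\mu^{-1}(G\xi)\geqslant r+m-\frac12\dim G\xi$.
\end{enumerate}
\end{theorem}

So $\psi$ is equidimensional for every equidefectinal $X$, which answers Losev's question. Since $X\to X\quo G$ is surjective for affine $X$, the first assertion contains \cite[Theorem 1.2.3]{L1}. (For a disconnected group, pass to $G^\circ$ and to the irreducible components.)

Now let $\K=\CC$ and let $X$ be equidefectinal. Denote by $\varpi$ the direct image under $\nu$ of the measure $|\Omega|^2$ on $M$. It is a locally finite measure on $\g$. Fix an affine open subset $U\subset X$, a closed embedding $U\subset\CC^l$ and a compact set $\mathcal K\subset U$. Let $\vol$ be the Euclidean volume of $U$, restricted to $\mathcal K$.

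\begin{theorem}\label{t:vol}
Under these assumptions there is a constant $\beta$ such that for every Borel set $\Xi\subset\g$
$$\vol(\mu^{-1}(\Xi))\leqslant\beta\,\varpi(\Xi)\,\log^r\Bigl(2+\frac1{\varpi(\Xi)}\Bigr).$$
The right-hand side is read as $0$ when $\varpi(\Xi)=0$.
\end{theorem}

\begin{corollary}\label{c:Lp}
The measure $\mu_*\vol$ has a density with respect to $\varpi$, and this density lies in $L^p(\varpi)$ for all $1\leqslant p<\infty$. Suppose that $m_G(X)=\dim G$ and that $G$ is not a torus, and let $h$ be the largest Coxeter number of a simple factor of $G$. Then the density of $\mu_*\vol$ with respect to Lebesgue measure on $\g$ lies in $L^q$ for $1\leqslant q<1+2/h$.
\end{corollary}

The $L^q$-integrability of direct images under general maps is studied in \cite{GHS}. The corollary may also be compared with the results of \cite{GGH} on Harish-Chandra characters.

These bounds cannot be improved.

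\begin{proposition}\label{p:sharp}
For every equidefectinal $X$ there is a Hamiltonian variety $X^\flat$ with symplectic singularities and with the same model $M$, such that $\lct(X^\flat,S)=\lct(M,S)$ for all $S\subset\g$. For $X=T^*(G/B_u)$ the inequality of Theorem \ref{t:dim}(2) is an equality for all $\xi$, and the bound on $q$ in Corollary \ref{c:Lp} is exact. For each $r$ there is an action for which the exponent $r$ in Theorem \ref{t:vol} cannot be lowered.
\end{proposition}

Finally, we remove the affineness assumption from Losev's description of the Stein factorization \cite[Theorem 1.2.5]{L1}. For normal $X$ let $C_{G,X}$ be the spectrum of the integral closure of $\psi^*\K[\g]^G$ in $\K(X)$, and let $\widetilde\psi:X\to C_{G,X}$ be the natural morphism. Put $W=N_G(L,Y)/L$, and let $\widetilde V$ be the normalization of $V$ in $\K(\wX)$.

\begin{theorem}\label{t:stein}
Let $X$ be normal and equidefectinal. Then $C_{G,X}=\widetilde V/W$, the morphism $\widetilde\psi$ is open, and $\widetilde V\to V$ is \'etale at all points lying over $\widetilde\psi(X)$.
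\end{theorem}

\subsection{Some key ideas}
The Hamiltonian flows of $\lambda$ integrate to an action of an $r$-dimensional torus on an open subset of $\wX$. This idea is due to Knop \cite{K2}; we use it through the cross-sections of \cite{L1}. Let $t_1,\dots,t_r$ be eigenfunctions of the torus and $\pi$ the Poisson bivector. Our starting point is the identity
$$\Bigl\langle\pi^N,\ \Omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Bigr\rangle=\mathrm{const}\ne0.$$
The functions $t_i$ can have arbitrary zeros and poles, but along any divisor over $X$ the forms $dt_i/t_i$ have at most logarithmic poles. The bivector $\pi$ is regular on $X$. Hence the identity bounds the vanishing of $\Omega$ along the divisor by its discrepancy over $X$, and this is Theorem \ref{t:main}. Integrating the same identity gives Theorem \ref{t:vol}, with one logarithm for each $t_i$.

\section{Valuations}
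In Subsection \ref{ss:orders} we recall how to measure differential forms by a valuation, and define the thresholds. Subsection \ref{ss:lemmas} contains two auxiliary lemmas.

\subsection{Orders of forms}\label{ss:orders}
Let $F$ be a finitely generated field of transcendence degree $n$ over $\K$. A \emph{divisorial valuation} $w$ of $F$ is a positive multiple of the order of vanishing along a prime divisor on a normal variety with function field $F$. We denote its ring by $\OO_w$ and its residue field by $\kappa(w)$.

Let $\Lambda_w\subset\Omega_{F/\K}$ be the $\OO_w$-module of logarithmic forms. It contains $df/f$ for all $f\in F^\times$. Its reduction modulo the maximal ideal is an extension of $\kappa(w)$ by $\Omega_{\kappa(w)/\K}$, via the residue map. Since the characteristic is $0$, it follows that the forms
\begin{equation}\label{e:basis}
df/f,\ dy_2,\dots,dy_n
\end{equation}
are a basis of $\Lambda_w$ whenever $w(f)\neq0$ and the $y_i\in\OO_w$ have algebraically independent residues.

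The \emph{order} $w(\alpha)$ of a form or a polyvector $\alpha$ is the minimum of $w$ on its coordinates in a basis of $\Lambda_w$, or in the dual basis. (For forms this is the K\"ahler seminorm of \cite{T}.) The following properties are standard.
\begin{itemize}
\item[(V1)] The order of an exterior product or of a contraction is at least the sum of the orders. Also $w(df/f)\geqslant0$, and $w(d\alpha)\geqslant w(\alpha)$ for functions and forms.
\item[(V2)] A form that is regular at the center of $w$ on some variety has nonnegative order. Its reduction is the pull-back to $\kappa(w)$ of its restriction to the center.
\item[(V3)] The restriction $w_1$ of $w$ to a subfield $F_1\supset\K$ is divisorial or trivial, by Abhyankar's inequality. In the trivial case put $\Lambda_{w_1}=\Omega_{F_1/\K}$. By \eqref{e:basis}, a basis of $\Lambda_{w_1}$ is part of a basis of $\Lambda_w$. So the order of a form defined over $F_1$ can be computed in either field.
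\end{itemize}

Let $w$ have a center on a variety $Z$ with $\K(Z)=F$. If $Z$ is normal and its canonical sheaf is generated near the center by a form $\Theta$, the log discrepancy of $w$ is $A_Z(w)=w(\Theta)$. For arbitrary $Z$ the \emph{Mather log discrepancy} \cite{dFEI,I} is
$$\hA_Z(w)=\min w(df_1\wedge\dots\wedge df_n),$$
where the $f_i$ run over the functions regular at the center. Let $w(S)$ be the minimum of $w$ on the ideal of the preimage of $S$. Then
$$\lct(Z,S)=\inf\frac{A_Z(w)}{w(S)},\qquad\hlct(Z,S)=\inf\frac{\hA_Z(w)}{w(S)},$$
where $w$ runs over the divisorial valuations with a center on $Z$ and $w(S)>0$. The thresholds are $\infty$ if the preimage of $S$ is empty, and $0$ if it is all of $Z$.

\subsection{Two lemmas}\label{ss:lemmas}
\begin{lemma}\label{l:param}
Let $Z$ be an irreducible variety of dimension $n$, and $Z'\subset Z$ an irreducible closed subvariety of codimension $k>0$.
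\begin{enumerate}
\item Let $f_1,\dots,f_k$ be a system of parameters of $\OO_{Z,Z'}$, and let $y_1,\dots,y_{n-k}\in\OO_{Z,Z'}$ restrict to a transcendence basis of $\K(Z')$. There is a divisorial valuation $w$ with center $Z'$ such that $w(f_1)=\dots=w(f_k)$ and the forms $df_i/f_i$, $dy_j$ are a basis of $\Lambda_w$.
\item If $Z'$ is a component of the preimage of $S$, then $\hlct(Z,S)\leqslant k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parameters are analytically independent. Hence the closed fiber of the blow-up of $(f_1,\dots,f_k)\subset\OO_{Z,Z'}$ is $\mathbb P^{k-1}_{\K(Z')}$. Take for $w$ the order along a divisor of the normalized blow-up lying over this fiber. The functions $f_i/f_1$, $i>1$, and $y_j$ have algebraically independent residues, so \eqref{e:basis} gives (1).

For (2), choose parameters that generate a reduction of the ideal of the preimage of $S$. This is possible because the residue field is infinite. Then $w(S)=w(f_1)$, and $\hA_Z(w)\leqslant w(\bigwedge df_i\wedge\bigwedge dy_j)=k\,w(f_1)$.
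\end{proof}

\begin{lemma}\label{l:rank}
Let $\pi$ be a nondegenerate skew form on a subspace $\E\subset\Omega_{F/\K}$ of dimension $2m$, and let $\sigma\in\bigwedge^2\E$ be its inverse. Suppose that $w(\sigma)\geqslant0$ and that the reduction of $\sigma$ has rank at most $2\rho$. Let $\E_0\subset\E$ be a subspace such that $w(\pi(\alpha,\alpha'))\geqslant w(\alpha)+w(\alpha')$ for all $\alpha,\alpha'\in\E_0$. Then $\dim\E_0\leqslant m+\rho$.
\end{lemma}
\begin{proof}
Put $j=\dim\E_0$. Choose a basis of $\E\cap\Lambda_w$ whose first $j$ elements span $\E_0$. The corresponding blocks of the matrices of $\sigma$ and $\pi$ satisfy $\sigma_{12}\pi_{21}=1-\sigma_{11}\pi_{11}$. The left-hand side has rank at most $2m-j$. The matrices $\sigma_{11},\pi_{11}$ have entries in $\OO_w$, and the reduction of $\sigma_{11}$ has rank at most $2\rho$. So the right-hand side has rank at least $j-2\rho$.
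\end{proof}

\section{The model of a Hamiltonian variety}
In Subsection \ref{ss:angle} we construct the functions $t_i$. In Subsection \ref{ss:model} we describe the Poisson structure of $M$ and the form $\Omega$. Subsection \ref{ss:ineq} proves the inequality on which the paper rests. From now on $F=\K(\wX)$. We regard the Poisson bivector $\pi$ as a skew form on $\Omega_{F/\K}$.

\subsection{Angle variables}\label{ss:angle}
The constructions of this subsection are birational. By Sumihiro's theorem \cite{S} we may perform them on a smooth quasiprojective $G$-stable open subset of $X$. We use the following facts from \cite[Corollary 5.1.3 and Subsection 5.2]{L1}: the variety $Y$ is smooth, the centralizer of $\mu(y)_s$ is $L$ for all $y\in Y$, and $G*_{N_G(L,Y)}Y\to X$ is an open embedding. After shrinking the open subset, $\mu(y)_n$ lies in a single orbit $O$.

Put $X'=G*_LY$. This is a Galois \'etale cover of an open subset of $X$ with group $W$, so it is a Hamiltonian $G$-variety. The morphism $X'\to\wX$, $[g,y]\mapsto(gy,\mu(y)_s)$, is dominant. It is injective because the centralizer of $\mu(y)_s$ is $L$. Hence $\K(X')=F$. For $a\in\z(\l)$ put $\lambda_a=(a,\lambda)\in F$.

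\begin{lemma}\label{l:angle}
\begin{enumerate}
\item The functions $\lambda_a$ Poisson commute with each other. For $a\in\z_0$ they are central in $F$.
\item We have $\dim\a=r$ and $2m=\dim G/L+\dim O$.
\item There are a basis $a_1,\dots,a_r$ of $\a$ and functions $t_1,\dots,t_r\in F^\times$ such that the functions $\lambda_i=\lambda_{a_i}$ satisfy $\{\lambda_i,t_j\}=\delta_{ij}t_j$.
\item We have $V=C+\a$, where $C$ is the closure of the projection of $V$ to $\z_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in Y$ and $\xi=\mu(y)$. Then $T_yX'=\l^\perp_*y\oplus T_yY$. The forms $d\lambda_a$ and $dH_a$ agree on $T_yY$, because $\lambda_a=H_a$ on $Y$. Both vanish on $\l^\perp_*y$, because $\lambda_a$ is $G$-invariant and $(a,[\l^\perp,\xi])=0$. So the Hamiltonian vector field of $\lambda_a$ equals $a_*$ along $Y$. By $G$-invariance, it is the velocity field of $a$ for the action $\gamma[g,y]=[g,\gamma y]$ of $Z(L)^\circ$ on $X'$. This action preserves $\lambda$, and $\z_0$ acts trivially. This proves (1).

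We have $\z_\g(\xi)=\z(\l)\oplus\z_{[\l,\l]}(\xi_n)$. The image of $d_y\mu$ lies in $\l^\perp+\z(\l)+[\l,\xi_n]$, which is orthogonal to $\z_{[\l,\l]}(\xi_n)$. Thus every $\eta\in\z_{[\l,\l]}(\xi_n)$ satisfies $d_yH_\eta=0$, whence $\eta_*y=0$. For general $y$ we get
$$r=\dim\z_\g(\xi)_*y=\dim\z(\l)_*y=\dim\a.$$
Also $\dim G\xi=\dim G/L+\dim O$. This proves (2).

If a torus acts faithfully on an irreducible variety, each of its characters is the weight of a rational eigenfunction. Apply this to the quotient of $Z(L)^\circ$ by the kernel of its action. Let $t_j$ be eigenfunctions for a basis of characters, and let $a_i$ be the dual basis of $\a\cong\z(\l)/\z_0$. This proves (3).

The derivations $t_j^{-1}\{\cdot,t_j\}$ vanish on $\K(C)$ and send $\lambda_i$ to $\delta_{ij}$. So the $\lambda_i$ are algebraically independent over $\K(C)$, and (4) follows.
\end{proof}

Since $V\to\g\quo G$ is finite, $\wX\to X$ is finite and $\dim\overline{\psi(X)}=\dim V=r+\dim C$.

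\subsection{The form $\Omega$}\label{ss:model}
The variety $G*_P\p=T^*(G/P_u)/L$ is Poisson, and its natural map to $\g$ is a Poisson morphism. Let $P_u^-$ be the unipotent radical of the opposite parabolic subgroup. Over the big cell of $G/P$ the variety $G*_P\p$ is the Poisson product $T^*P_u^-\times\l$, where $T^*P_u^-=P_u^-\times\p_u$. Accordingly, $M$ is a Poisson variety covered by the $G$-translates of the affine open subset
$$\U=V\times\wO\times T^*P_u^-,$$
with the zero bracket on $V$. We call these translates \emph{charts} and identify each of them with $\U$. On the chart $g\U$ we have
\begin{equation}\label{e:nu}
\nu(z,\eta,(u,x))=\Ad(gu)(z+\eta+x),
\end{equation}
where $\eta\in\wO$ also stands for its image in $\l$.

The action map $P_u\times\l^{pr}\to\l^{pr}+\p_u$ is an isomorphism. So $G*_L\l^{pr}$ is an open subset of $G*_P\p$, and it is \'etale over $\g$. Therefore the morphism $\varphi:X'\to M$, $[g,y]\mapsto[g,\mu(y)]$, is dominant. It is Poisson, because it lifts the Poisson morphism $\mu$ along an \'etale Poisson morphism. Thus $\K(M)$ is a Poisson subfield of $F$, and $\nu\circ\varphi=\mu$.

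Fix a chart. Let $\E\subset\Omega_{F/\K}$ be spanned by the differentials of the functions on $\wO\times T^*P_u^-$. Then $\dim\E=2m$, the form $\pi$ is nondegenerate on $\E$, and $\pi(d\lambda_a,\E)=0$. Let $\sigma\in\bigwedge^2\E$ be the inverse of $\pi|_\E$. It is the sum of the symplectic forms of $O$ and $T^*P_u^-$. Put
$$\Omega=d\lambda_1\wedge\dots\wedge d\lambda_r\wedge\sigma^m.$$
The restrictions of $\sigma$ to the fibers of $\lambda$ are determined by the Poisson structure. Hence $\Omega|_{M_c}$ does not depend on the chart. It generates the canonical sheaf of $M_c$, because $\wO\setminus O$ has codimension at least $2$.

\begin{lemma}\label{l:sigma}
Let $w$ be a divisorial valuation of $F$ or of $\K(M_c)$ whose center lies in the chosen chart.
\begin{enumerate}
\item We have $w(\sigma)\geqslant w(\nu^{-1}(0))\geqslant0$. Moreover, $M_c$ has canonical singularities.
\item If $\nu$ maps the generic point of the center into $G\xi$, then the reduction of $\sigma$ has rank at most $\dim G\xi$.
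\end{enumerate}
\end{lemma}
\begin{proof}
We use the resolution of $\wO$ from \cite{P}. An $\mathfrak{sl}_2$-triple for $O$ defines a grading of $\l$. Let $Q\subset L$ be the parabolic subgroup with Lie algebra $\l_{\geqslant0}$. Then $\widehat O=L*_Q\l_{\geqslant2}\to\wO$ is a resolution. The $1$-form $(\zeta,k^{-1}dk)$, where $(k,\zeta)\in L\times\l_{\geqslant2}$, descends to $\widehat O$. Its differential is, up to sign, the symplectic form of $O$. Likewise, the symplectic form of $T^*P_u^-$ is $\pm d(x,u^{-1}du)$.

Thus $\sigma=d\vartheta$ on $\widehat O\times T^*P_u^-$, where locally $\vartheta$ is a combination of regular forms whose coefficients are the coordinates of $\eta$ and $x$. By \eqref{e:nu}, these coordinates lie in the ideal of $\nu^{-1}(0)$. Now (V1) gives the inequality in (1). Since $\Omega$ is regular on a resolution of $M_c$, the singularities of $M_c$ are canonical.

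To prove (2), put $\vv=\l_{\geqslant2}+\p_u$ and $\widehat M=G*_{QP_u}(V+\vv)$. This variety is proper and birational over $M$, and over a chart it is $V\times\widehat O\times T^*P_u^-$. Write $\sigma_z$ for the restriction of $\sigma$ to the fiber of $\widehat M$ over $z\in V$.

Let $\omega$ be the Kostant--Kirillov form of an adjoint orbit, and let $Z$ be a smooth subvariety of this orbit. A direct computation shows that the pull-back of $\omega$ under $G\times Z\to\g$, $(g,\zeta)\mapsto\Ad(g)\zeta$, equals
\begin{equation}\label{e:KK}
\pm d(\zeta,g^{-1}dg)+\omega|_Z,
\end{equation}
with a sign that depends only on the conventions. Suppose that $Z\subset z+\vv$. Then $Z\subset z+\mathfrak b_u$ for a Borel subalgebra $\mathfrak b\ni z$. The intersection of an adjoint orbit with $z+\mathfrak b_u$ is isotropic \cite[Theorem 3.3.7]{CG}. So the second term in \eqref{e:KK} vanishes.

For $z\in V\cap\l^{pr}$ the fiber of $\widehat M$ over $z$ has an open subset that $\nu$ identifies symplectically with an adjoint orbit. Hence the pull-back of $\sigma_z$ to $G\times(z+\vv)$ is $\pm d(\zeta,g^{-1}dg)$. By continuity this holds for all $z\in V$. Now partition $G\xi\cap(z+\vv)$ into smooth $QP_u$-stable subvarieties $Z$ and apply \eqref{e:KK} again. We see that on each $G*_{QP_u}Z$ the form $\sigma_z$ is the pull-back of the Kostant--Kirillov form of $G\xi$.

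The map $\lambda$ takes finitely many values on $\nu^{-1}(G\xi)$. So the generic point of the center of $w$ on $\widehat M$ lies in one of the varieties $G*_{QP_u}Z$. It remains to use (V2).
\end{proof}

\subsection{The main inequality}\label{ss:ineq}
Put $\theta_i=dt_i/t_i$.

\begin{lemma}\label{l:identity}
For every chart and every $J\subset\{1,\dots,r\}$,
$$\Bigl\langle\pi^{N-|J|},\ \sigma^m\wedge\bigwedge_{i\notin J}(d\lambda_i\wedge\theta_i)\Bigr\rangle\in\K^\times.$$
In particular, $\langle\pi^N,\Omega\wedge\theta_1\wedge\dots\wedge\theta_r\rangle\in\K^\times$.
\end{lemma}
\begin{proof}
Choose a basis $\varepsilon_1,\dots,\varepsilon_{2m}$ of $\E$ with $\sigma=\sum\varepsilon_{2i-1}\wedge\varepsilon_{2i}$. Up to a nonzero constant, the pairing is the Pfaffian of the Gram matrix of $\pi$ on the forms $\varepsilon_j$ and $d\lambda_i,\theta_i$ with $i\notin J$. The only nonzero entry in the row of $d\lambda_i$ is $\pi(d\lambda_i,\theta_i)=1$. Expanding along these rows leaves the Pfaffian for the $\varepsilon_j$, which is $\pm1$.
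\end{proof}

Let $w$ be a divisorial valuation of $F$ with a center on $\wX$. Since $M\to\g\times V$ is proper, $w$ has a center on $M$. We form $\Omega$ in a chart containing this center. Put $b=\dim C$, choose a basis $\gamma_1,\dots,\gamma_b$ of $\Lambda_{w|\K(C)}$, and let $\gamma=\gamma_1\wedge\dots\wedge\gamma_b$. We write $\hA_X(w)$ and $A_X(w)$ for the discrepancies of the restriction of $w$ to $\K(X)$.

\begin{proposition}\label{p:ineq}
We have $\hA_X(w)\geqslant\hA_{\wX}(w)\geqslant w(\Omega\wedge\gamma)$. If $X$ has symplectic singularities, then $C$ is a point and $A_X(w)\geqslant w(\Omega)$.
\end{proposition}
\begin{proof}
The first inequality follows from the definition and (V3). We prove the second one in three steps.

\emph{Step 1.} The forms $\gamma_i$ lie in the kernel of $\pi$, and by (V3) they are part of a basis of $\Lambda_w$. We work in the quotient of $\Omega_{F/\K}$ by their span, and measure orders there by the image $\overline\Lambda$ of $\Lambda_w$. Then $\Omega$ has order $w(\Omega\wedge\gamma)$, and the $\theta_i$ have nonnegative order.

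Let $\Lambda^0\subset\Lambda_w$ be generated by the differentials of the functions regular at the center of $w$ on $\wX$. The determinant of this inclusion has order $\hA_{\wX}(w)$. Let $\overline\Lambda{}^0\subset\overline\Lambda$ be the image of $\Lambda^0$, and let $e$ be the order of the determinant of this last inclusion. Since $\overline\Lambda/\overline\Lambda{}^0$ is a quotient of $\Lambda_w/\Lambda^0$, we have $e\leqslant\hA_{\wX}(w)$.

The module $\overline\Lambda{}^0$ is generated by $d\lambda_1,\dots,d\lambda_r$ and the differentials of the functions regular at the center of $w$ on $X$. So it has a basis consisting of the forms $d\lambda_i$, with $i$ in some subset $J$, and of forms $df_j$ with $f_j$ regular at the center on $X$.

\emph{Step 2.} The brackets $\{\lambda_i,f_j\}$ may have poles, so we modify $\pi$. Let $\pi'$ be the skew form that agrees with $\pi$ on the span of the $df_j$ and has the $d\lambda_i$, $i\in J$, in its kernel. Let $\partial_i$, $i\in J$, be the vectors of the dual basis corresponding to $d\lambda_i$. Put
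$$\Pi=\bigwedge_{i\in J}\partial_i\wedge(\pi')^{N-|J|}.$$
Since $X$ is Poisson, $\{f_j,f_{j'}\}\in\OO_w$. Hence $\Pi$ is integral with respect to $\overline\Lambda{}^0$. The elementary divisors of $\overline\Lambda{}^0\subset\overline\Lambda$ have nonnegative orders with sum $e$. Therefore the order of $\Pi$ with respect to $\overline\Lambda$ is at least $-e$.

\emph{Step 3.} Consider the span of $\E$, of all $d\lambda_i$, and of the $\theta_i$ with $i\notin J$. The forms $d\lambda_i$, $i\in J$, lie in this span and are $\pi$-orthogonal to it. So $\pi'=\pi$ on this span. By Lemma \ref{l:identity},
$$\Bigl\langle\Pi,\ \Omega\wedge\bigwedge_{i\notin J}\theta_i\Bigr\rangle=\pm\Bigl\langle(\pi')^{N-|J|},\ \sigma^m\wedge\bigwedge_{i\notin J}(d\lambda_i\wedge\theta_i)\Bigr\rangle\in\K^\times.$$
Taking orders, we get $0\geqslant-e+w(\Omega\wedge\gamma)$, as required.

Now let $X$ have symplectic singularities, with symplectic form $\omega$. The bracket is nondegenerate, so $C$ is a point. The form $\omega$ is regular on a resolution, whence $w(\omega)\geqslant0$. Further, $w(\pi^{n/2})=-w(\omega^{n/2})=-A_X(w)$. The polyvector $\pi^N$ is a constant multiple of the contraction of $\pi^{n/2}$ with $\omega^{n/2-N}$. So $w(\pi^N)\geqslant-A_X(w)$, and we apply Lemma \ref{l:identity} with $J=\varnothing$.
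\end{proof}

\section{Proofs of the theorems}
We treat thresholds in Subsection \ref{ss:pf1}, dimensions in Subsection \ref{ss:pf2} and volumes in Subsection \ref{ss:pf3}. Subsection \ref{ss:pf4} deals with the Stein factorization, and Subsection \ref{ss:pf5} with optimality.

\subsection{The proof of Theorem \ref{t:main}}\label{ss:pf1}
Let $\delta$ be a rational number with $0<\delta<\inf_c\lct(M_c,S)$. Every divisorial valuation with a center on $X$ extends to one with a center on $\wX$. So, by Proposition \ref{p:ineq}, all assertions follow from the inequality
\begin{equation}\label{e:goal}
w(\Omega\wedge\gamma)\geqslant\delta\,w(S).
\end{equation}
If $w$ is trivial on $\K(M)$, both sides vanish. Assume that it is not. If $C$ is a point, then $w(\Omega)=A_M(w|_{\K(M)})$, and \eqref{e:goal} holds by the definition of the threshold.

In general we use inversion of adjunction \cite[Theorem 5.50]{KM}, in the following form. Let $H$ be a normal Cartier divisor on a normal Gorenstein variety $Z$, and let $\Delta$ be an effective $\mathbb Q$-Cartier divisor whose support does not contain $H$. If $(H,\Delta|_H)$ is klt, then $(Z,H+\Delta)$ is plt near $H$. In particular, near $H$ this pair is log canonical and $(Z,\Delta)$ is klt.

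Choose a smooth variety $C'$ with a birational morphism to $C$, and a divisor $D\subset C'$, as follows. If $w$ is trivial on $\K(C)$, then $D$ is empty. Otherwise $D$ is a smooth prime divisor and $w|_{\K(C)}$ is a multiple of the order along $D$. Shrinking $C'$, we may assume that $\gamma$ generates $\OO(K_{C'}+D)$.

Put $\U'=C'\times\a\times\wO\times T^*P_u^-$, and let $\mathcal D$ be the preimage of $D$ in $\U'$. The valuation $w$ has a center on $\U'$, and $w(\Omega\wedge\gamma)$ is its log discrepancy for the pair $(\U',\mathcal D)$. Choose a closed point of the center, and let $c'\in C'$ and $c\in C$ be its images. The fiber $\U'_{c'}$ is an open subset of $M_c$.

Take an integer $k>\delta$ and general linear combinations $g_1,\dots,g_k$ of generators of the ideal of $S$. Put $\Delta=\frac\delta k\sum\operatorname{div}(g_i)$ on $\U'$. Since $\delta<\lct(M_c,S)$, Bertini's theorem on a log resolution shows that $(\U'_{c'},\Delta|_{\U'_{c'}})$ is klt.

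Local coordinates on $C'$ at $c'$ give a chain of $b$ successive hypersurfaces leading from $\U'$ down to $\U'_{c'}$. If $D\ne\varnothing$, we take $\mathcal D$ as the first hypersurface. Each member of the chain is the product of $\wO$ with a smooth variety, so it is normal and Gorenstein. Applying inversion of adjunction $b$ times, we find that $(\U',\mathcal D+\Delta)$ is log canonical near $\U'_{c'}$. The center of $w$ meets this fiber. Hence $w(\Omega\wedge\gamma)\geqslant w(\Delta)\geqslant\delta\,w(S)$. This proves the theorem.

\begin{proof}[Proof of Corollary \ref{c:explicit}]
Let $w$ be a divisorial valuation with a center on $M_c$. By (V1),
$$A_{M_c}(w)=w(\Omega)\geqslant\sum_iw(d\lambda_i)+m\,w(\sigma).$$
If $S=\g\times\{z\}$, then $w(d\lambda_i)\geqslant w(\lambda_i-\lambda_i(z))\geqslant w(S)$, and $w(\sigma)\geqslant0$. So $\lct(M_c,S)\geqslant r$.

If $S=\{0\}\subset\g$, then $w(\lambda_i)\geqslant w(S)$ by \eqref{e:nu}, and $w(\sigma)\geqslant w(S)$ by Lemma \ref{l:sigma}. So $\lct(M_c,S)\geqslant N$.

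Now apply Theorem \ref{t:main}. The bound on jets follows from Musta\c t\u a's formula \cite[Corollary 0.2]{M1}: for smooth $X$ the threshold of a subscheme is $n-\sup_k d_k/(k+1)$, where $d_k$ is the dimension of its $k$-th jet scheme.
\end{proof}

\subsection{The proof of Theorem \ref{t:dim}}\label{ss:pf2}
By Corollary \ref{c:explicit}(1) and Lemma \ref{l:param}(2), the fibers of $\lambda:\wX\to V$ have codimension at least $r$. A fiber of $\psi$ is the image of finitely many of them under the finite surjective morphism $\wX\to X$. This proves (1).

Put $2\rho=\dim G\xi$. Let $Z$ be a component of the closure of $\mu^{-1}(G\xi)$, of codimension $k$. If $k=0$, then $r=0$ and $m=\rho$, so (2) holds. Let $k>0$.

By (1), the functions from $\psi^*\K[\g]^G$ that vanish on $Z$ generate an ideal of height at least $r$ in $\OO_{X,Z}$. By prime avoidance, there is a system of parameters $f_1,\dots,f_k$ of $\OO_{X,Z}$ with $f_1,\dots,f_r\in\psi^*\K[\g]^G$. Choose $y_j$ and $w$ as in Lemma \ref{l:param}(1), and extend $w$ to $F$. Define $\E$ using a chart that contains the center of $w$ on $M$.

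Let $\mathcal F$ be the span of $df_1,\dots,df_r$, and $\mathcal Y$ the span of the $dy_j$. The functions $f_1,\dots,f_r$ are polynomials in the $\lambda_a$. Hence $\pi(\mathcal F,\E+\mathcal F)=0$. The space $\mathcal Y\oplus\mathcal F$ has codimension $k-r$ in $\Omega_{F/\K}$. So $\E_0=\E\cap(\mathcal Y\oplus\mathcal F)$ has dimension at least $2m-k+r$.

For $\alpha\in\E_0$ let $\alpha_{\mathcal Y}$ be its component in $\mathcal Y$. The forms $df_i/f_i$ and $dy_j$ are a basis of $\Lambda_w$, so $w(\alpha_{\mathcal Y})\geqslant w(\alpha)$. Since $\alpha-\alpha_{\mathcal Y}\in\mathcal F$, we have $\pi(\alpha,\alpha')=\pi(\alpha_{\mathcal Y},\alpha'_{\mathcal Y})$ for $\alpha,\alpha'\in\E_0$. All brackets $\{y_i,y_j\}$ lie in $\OO_w$. Therefore
$$w(\pi(\alpha,\alpha'))\geqslant w(\alpha)+w(\alpha').$$
Lemmas \ref{l:sigma} and \ref{l:rank} now give $2m-k+r\leqslant m+\rho$, which is (2).

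\subsection{The proof of Theorem \ref{t:vol}}\label{ss:pf3}
We write $\lesssim$ for inequalities that hold up to a constant independent of $\Xi$ and $\epsilon$. Choose a smooth dense open subset $U^\circ\subset U$ whose preimage $\wX^\circ\subset\wX$ is \'etale over it. Shrinking $U^\circ$, we may assume that the functions $t_i^{\pm1}$ are regular on $\wX^\circ$, and that $\varphi$ is a morphism from $\wX^\circ$ to the smooth part of a chart. The set $U\setminus U^\circ$ has volume zero. We lift the Hermitian metric and the volume to $\wX^\circ$.

Let $x_1,\dots,x_l$ be the coordinates on $\CC^l$. The brackets $\{x_i,x_j\}$ are bounded on $\mathcal K$, so the norm of $\pi$ is bounded over $\mathcal K$. By Lemma \ref{l:identity}, the norm of the form $\Theta=\Omega\wedge\theta_1\wedge\dots\wedge\theta_r$ is bounded away from zero there.

The forms $dx_i$ are the orthogonal projections of an orthonormal basis to the cotangent space. It follows that $\|\Theta\|^2=\sum_I\|\Theta\wedge dx_I\|^2$, where $I$ runs over the subsets of $\{1,\dots,l\}$ with $n-2N$ elements. So over $\mathcal K$ we have the inequality of measures
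\begin{equation}\label{e:meas}
\vol\lesssim\sum_I|\Theta\wedge dx_I|^2.
\end{equation}

The form $\Theta\wedge dx_I$ is pulled back from a product volume form by the morphism
$$(\varphi,t,x_I):\wX^\circ\to M\times(\CC^\times)^r\times\CC^{n-2N}$$
between varieties of dimension $n$. The number of isolated points in a fiber of this morphism is bounded, and $x_I$ is bounded over $\mathcal K$. Let $0<\epsilon\leqslant1/2$. By \eqref{e:meas} and the change of variables formula, the part of $\mu^{-1}(\Xi)$ on which $\epsilon\leqslant|t_i|\leqslant1/\epsilon$ for all $i$ has volume $\lesssim\varpi(\Xi)\log^r(1/\epsilon)$.

To bound the remaining part, choose a nonzero $f\in\CC[U]$ such that all $ft_i^{\pm1}$ are integral over $\CC[U]$. These functions are bounded over $\mathcal K$. So $|f|\lesssim\epsilon$ on the remaining part. Resolution of singularities shows that $|f|^{-a}$ is integrable on $\mathcal K$ for some $a>0$. Thus the remaining part has volume $\lesssim\epsilon^a$. We obtain
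$$\vol(\mu^{-1}(\Xi))\lesssim\varpi(\Xi)\log^r(1/\epsilon)+\epsilon^a.$$
If $\varpi(\Xi)>0$, take $\epsilon=\min(1/2,\varpi(\Xi)^{1/a})$. Otherwise let $\epsilon\to0$. This proves the theorem.

\begin{proof}[Proof of Corollary \ref{c:Lp}]
By the theorem, $\mu_*\vol=\phi\,\varpi$ for a compactly supported function $\phi$. If $r=0$, then $\phi$ is bounded. If $r>0$, apply the theorem to $\Xi=\{\phi>s\}$. This gives $\varpi(\Xi)\leqslant2\exp(-(s/\beta)^{1/r})$ for large $s$. Hence $\phi\in L^p(\varpi)$ for all finite $p$.

Let $m_G(X)=\dim G$, so that $M=\widetilde\g$. Let $\chi\in\CC[\t]$ be the product of the positive roots. We regard $\chi^2$ as an invariant polynomial on $\g$. By \eqref{e:nu}, the Jacobian of $\nu$ with respect to $\Omega$ is a constant multiple of $\chi\circ\lambda$. So $\varpi$ is a constant multiple of $|\chi|^{-2}d\xi$, where $d\xi$ is Lebesgue measure. We have to show that
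$$\int\phi^q|\chi|^{-2(q-1)}\,d\varpi<\infty.$$
The morphism $\lambda:\widetilde\g\to\t$ is smooth. By H\"older's inequality, the integral converges if $q-1$ is less than the log canonical threshold of $\chi$ on $\t$.

The threshold of a hyperplane arrangement is the minimum, over its flats, of the codimension of the flat divided by the number of hyperplanes containing it \cite{M2}. An irreducible root system of rank $k$ with Coxeter number $h'$ has $kh'/2$ positive roots, and $h'\leqslant h$ for the components of parabolic subsystems. So the threshold of $\chi$ is $2/h$.
\end{proof}

\subsection{The proof of Theorem \ref{t:stein}}\label{ss:pf4}
We have $F^W=\K(X)$, and $\K[\widetilde V]$ is the integral closure of $\psi^*\K[\g]^G$ in $F$. Hence $C_{G,X}=\widetilde V/W$. By Theorem \ref{t:dim}, $\widetilde\psi$ is an equidimensional dominant morphism to a normal variety. By Chevalley's criterion it is open.

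The variety $V=c+\a$ is smooth and $\widetilde V$ is normal. By purity of the branch locus, it suffices to consider a prime divisor $D\subset\widetilde V$ whose image $\overline D\subset C_{G,X}$ meets $\widetilde\psi(X)$. We must show that its ramification index $e$ over $V$ equals $1$.

Since $\widetilde\psi$ is open and equidimensional, some prime divisor of $X$ dominates $\overline D$. Extend the order along this divisor to a valuation $w$ of $F$. Acting by $W$, we may assume that the center of $w$ on $\widetilde V$ is $D$. Let $u$ be a uniformizer at $D$, and let $i$ be the order of the inertia group of $D$ in $W$. A uniformizer at $\overline D$ is a function on $X$ of order $i\,w(u)$, so $i\,w(u)\geqslant1$. By Proposition \ref{p:ineq} and Lemma \ref{l:sigma},
$$1=\hA_X(w)\geqslant w(\Omega)\geqslant w(d\lambda_1\wedge\dots\wedge d\lambda_r)=e\,w(u).$$
Hence $e\leqslant i$, and we are done if $i=1$.

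The group $W$ acts faithfully on $V$, because $V$ meets $\l^{pr}$. It fixes $c$ and preserves a lattice in $\a$. The inertia group is cyclic and fixes a hypersurface of $V$ pointwise. So, if it is nontrivial, it is generated by a reflection of order $2$. This reflection acts by $-1$ on the conormal line to $D$ and on the conormal line to its image in $V$. Thus $e$ is odd. Since $e\leqslant2$, we get $e=1$.

\subsection{The proof of Proposition \ref{p:sharp}}\label{ss:pf5}
Let $C=\{c\}$, and let $T_1$ be the torus quotient of $L$ with Lie algebra $\l/(\z_0+[\l,\l])$. Then $T^*T_1=T_1\times\a$. The variety $R=T^*T_1\times\wO$ is a Hamiltonian $L$-variety with moment map $(t,a,\eta)\mapsto c+a+\eta$. Put
$$X^\flat=G*_P(\p\times_\l R).$$
This is the Hamiltonian reduction of $T^*(G/P_u)\times R$ by $L$. Locally it is the Poisson product $T^*P_u^-\times R$, so it has symplectic singularities. Its cross-section is an open subset of $R$, so its model is $M$. Its moment map is the composition of $\nu$ with a $T_1$-torsor $X^\flat\to M$. Thresholds do not change under smooth surjective pull-back, and the first assertion follows.

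For $M=\widetilde\g$ we get $X^\flat=T^*(G/B_u)$. The fiber of $\widetilde\g$ over $\xi$ has dimension $m-\frac12\dim G\xi$, by the dimension formula for Springer fibers. This gives equality in Theorem \ref{t:dim}(2). Next, take finitely many compact sets in affine open subsets of $X^\flat$ whose interiors together cover a compact set mapping onto $\nu^{-1}(0)$. The sum of the corresponding densities $\phi$ is bounded below by a positive constant near $0\in\g$. By the proof of Corollary \ref{c:Lp}, one of the Lebesgue densities is then not in $L^{1+2/h}$.

Finally, let $(\CC^\times)^r$ act on $\CC^{2r}$ with moment map $(x_1y_1,\dots,x_ry_r)$. Let $\mathcal K$ be the unit polydisc, and $\Xi$ the polydisc of radius $\epsilon$ in $\CC^r$. As $\epsilon\to0$, the measure $\varpi(\Xi)$ has order $\epsilon^{2r}$, while $\vol(\mu^{-1}(\Xi))$ has order $\epsilon^{2r}\log^r(1/\epsilon)$.

\section*{Index of notation}
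\noindent
\begin{tabular}{p{3cm}p{9cm}}
$A_Z$, $\hA_Z$ & the ordinary and the Mather log discrepancy\\
$B$, $B_u$ & a Borel subgroup of $G$ and its unipotent radical\\
$F$ & the field of rational functions on $\wX$\\
$G*_HZ$ & the homogeneous bundle over $G/H$ with fiber $Z$\\
$M$, $M_c$ & the model of $X$ and its part over $c+\a$\\
$r$, $2m$, $N$ & the lower defect, the rank of $X$, and $r+m$\\
$t_i$, $\theta_i$ & the angle variables and the forms $dt_i/t_i$\\
$\Lambda_w$ & the module of logarithmic forms at $w$\\
$\pi$ & the Poisson bivector\\
$\sigma$, $\Omega$ & the symplectic form on the fibers of $M\to V$ and the volume form on $M_c$
\end{tabular}

\end{document}
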